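# The operator-valued Bercovici–Pata theorem without moments or identical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi, Popa and Vinnikov proved that Boolean and conditionally free limit theorems over a C\*-algebra are equivalent for bounded arrays with identically distributed rows. We remove both restrictions, for arbitrary C\*-algebras. The proof gives a dimension-free approximation of optimal order by accompanying infinitely divisible laws. We deduce a Khinchin theorem and a classical-to-free Bercovici–Pata theorem for arbitrary infinitesimal arrays on $\mathbb R^d$. We also show that the corresponding equivalence for monotone convolution fails for unbounded laws, already over $\mathbb C^2$.

## 1. Introduction

### 1.1. Previous results

Bercovici and Pata [BP] proved that classical, free and Boolean convolutions of measures on $\mathbb R$ converge simultaneously when the rows of the array are identically distributed. Chistyakov–Götze [CG], Bercovici–Wang [BW] and Wang extended this to all infinitesimal arrays. Wang [Wa] also treated conditionally free (c-free) convolution when both coordinates are infinitesimal.

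The operator-valued theorem is due to Belinschi, Popa and Vinnikov [BPV, Theorems 3.4 and 4.5], following [BN] for bounded tuples. Anshelevich and Williams [AW] added monotone convolution, and Jekel and Liu [JL] treated tree convolutions. These results concern bounded distributions and identically distributed rows. Williams [W1] studied Khinchin's theorem for non-identically distributed, uniformly bounded tracial arrays. Rates in particular limit theorems are known under moment assumptions; see [ABT].

The unbounded case is left open in [BPV, Remark 4.6]. Williams [W2] constructed $R$-transforms of unbounded operators over finite-dimensional algebras, and Belinschi and Vinnikov [BV] constructed certain convolution powers. To my knowledge, the equivalence of limit theorems without moments has been known only for laws described by measures on $\mathbb R$, such as those in [BG].

### 1.2. Definitions

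Fix a unital inclusion $B\subset D$ of C\*-algebras. Let $\mathbb H$ be the set of all $b\in M_m(B)$, $m\ge1$, with $\Im b$ positive and invertible. We identify an element $x$ with its amplifications $x\otimes1_m$. For $r\geq 1$ put
$$\Omega_r=\{b\in\mathbb H:\ \|b\|\le r,\ \Im b\ge1/r\}.$$

A *Pick function* is a family of analytic maps $h:\mathbb H\cap M_m(B)\to M_m(D)$ that satisfies $\Im h\ge0$ and respects direct sums and similarities by scalar matrices. It is *tight* if
$$t_y(h):=\|h(iy)\|/y\longrightarrow0\qquad(y\to\infty).$$

A *law* $\mu$ is specified by a tight Pick function $h_\mu$. Write
$$F_\mu(b)=b+h_\mu(b),\qquad G_\mu(b)=F_\mu(b)^{-1},\qquad \ell_\mu(b)=b-bG_\mu(b)b.$$
For self-adjoint $c$, the law $\delta_c$ has $h=-c$. A *pair* $\pi=(\mu,\nu)$ consists of a $D$-valued law $\mu$ and a $B$-valued law $\nu$. An array $(\nu_{nj})_{1\le j\le k_n}$ is *infinitesimal* if $\max_j\|h_{\nu_{nj}}(i)\|\to0$.

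Every bounded distribution defines a law. So does every self-adjoint $X$ with $\|E(1_{|X|>R})\|\to0$ as $R\to\infty$, through $G(b)=E((b-X)^{-1})$. For operators, infinitesimality means $\max_j\|E(1_{|X_{nj}|>\epsilon})\|\to0$ for each $\epsilon>0$. These facts are proved in Section 5. We do not need, or claim, that every law comes from an operator.

Boolean convolution $\uplus$ adds the functions $h$ in each coordinate. The c-free convolution $(\mu,\nu)=\boxplus_j(\mu_j,\nu_j)$ is given by
$$\omega_j(b)=b+\sum_{l\ne j}h_{\nu_l}(\omega_l(b)),\qquad h_\mu=\sum_jh_{\mu_j}\circ\omega_j,\qquad h_\nu=\sum_jh_{\nu_j}\circ\omega_j.\tag{1.1}$$
Its second coordinate is free convolution. The Bercovici–Pata map $\mathbb B(\mu,\nu)=(\mu',\nu')$ is given by
$$W(b)=b+h_\nu(W(b)),\qquad h_{\mu'}=h_\mu\circ W,\qquad h_{\nu'}=h_\nu\circ W.\tag{1.2}$$
We prove that these equations have unique solutions and that (1.1) computes the laws of sums of operators. Formula (1.2) is that of [BPV, Remark 4.4].

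Throughout, fix any one of three modes of norm convergence:

1. pointwise on $\mathbb H$;
2. uniform on each $\Omega_r\cap M_m(B)$;
3. uniform on each $\Omega_r$.

Laws *converge* if their functions $h$ converge in that mode to a tight Pick function. For uniformly bounded distributions, the second mode is norm convergence of moments, by [BPV, Proposition 2.11] and Lemma 2 below.

### 1.3. New results

**Theorem A.** *Let $\pi_{nj}=(\mu_{nj},\nu_{nj})$, $1\le j\le k_n$, be pairs with $(\nu_{nj})$ infinitesimal. Let $\pi_{n0}=(\delta_{c_n'},\delta_{c_n})$, with arbitrary self-adjoint $c'_n\in D$ and $c_n\in B$. Then*
$$\biguplus_{j=0}^{k_n}\pi_{nj}\ \text{ converges}\quad\Longleftrightarrow\quad\mathop{\boxplus}_{j=0}^{k_n}\pi_{nj}\ \text{ converges}.$$
*If the first limit is $\pi$, the second is $\mathbb B\pi$. Moreover:*

*(a) Let $k_n\to\infty$ and let $\pi_n=(\mu_n,\nu_n)$ be any pairs. Convergence of either $\pi_n^{\uplus k_n}$ or $\pi_n^{\boxplus k_n}$ forces $h_{\nu_n}(i)\to0$. Also, $\pi_n^{\uplus k_n}\to(\mu,\nu)$ if and only if $k_n\ell_{\mu_n}\to h_\mu$ and $k_n\ell_{\nu_n}\to h_\nu$.*

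*(b) The map $\mathbb B$ is a bijection from all pairs onto the $\boxplus$-infinitely divisible pairs. These are exactly the possible c-free limits above.*

The bounded, identically distributed case is the theorem of [BPV]. Theorem A imposes no infinitesimality on $\mu_{nj}$, which weakens the hypothesis of the Boolean/c-free equivalence in [Wa] even for scalars.

The main step is a finite estimate.

**Theorem B.** *Let $\pi_0=(\delta_{c'},\delta_c)$ and $\pi_j=(\mu_j,\nu_j)$, $1\le j\le k$, have Boolean and c-free convolutions $(\mu^\uplus,\nu^\uplus)$ and $(\mu^\boxplus,\nu^\boxplus)$. Put $(\mu',\nu')=\mathbb B(\mu^\uplus,\nu^\uplus)$. Suppose that, for some $y\ge1$,*
$$\varepsilon:=\max_{j\ge1}\|h_{\nu_j}(i)\|\le\tfrac1{36},\qquad \min\{t_y(h_{\nu^\uplus}),t_y(h_{\nu^\boxplus})\}\le\tfrac1{36}.$$
*Then, on $\Omega_r$,*
$$\|F_{\nu^\boxplus}-F_{\nu'}\|\le C\varepsilon,\qquad\|F_{\mu^\boxplus}-F_{\mu'}\|\le C\varepsilon\min\{\|\Im h_{\mu^\uplus}(i)\|,\|\Im h_{\mu^\boxplus}(i)\|\}.$$
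*The constant $C$ depends only on $r$ and $y$. The order $\varepsilon$ is optimal.*

Theorem A also applies to tuples. Say that self-adjoint tuples $X_n=(X_n^1,\dots,X_n^d)$ *converge in joint distribution* if
$$\lim_{R\to\infty}\limsup_n\max_k\|E(1_{|X_n^k|>R})\|=0$$
and all the expectations
$$E\big(f_0(X_n^{k_0})\,b_1f_1(X_n^{k_1})\cdots b_pf_p(X_n^{k_p})\big),\qquad f_l\in C_0(\mathbb R),\ b_l\in B,\tag{1.3}$$
converge in norm.

**Theorem C.** *Let $(\lambda_{nj})$ be an infinitesimal array of probability measures on $\mathbb R^d$, and let $c_n\in\mathbb R^d$. Let $X_{nj}$ be a commuting self-adjoint $d$-tuple with spectral distribution $\lambda_{nj}$, the tuples in each row being free in a tracial von Neumann algebra. Then $\delta_{c_n}*\lambda_{n1}*\cdots*\lambda_{nk_n}$ converges weakly if and only if the tuples $c_n+\sum_jX_{nj}$ converge in joint distribution with respect to the trace.*

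Monotone convolution is defined by $F_{\nu\triangleright\nu'}=F_\nu\circ F_{\nu'}$. Only one direction of the equivalence in [AW] extends to unbounded laws.

**Theorem D.** *Let $\nu_n$ be $B$-valued laws and $k_n\to\infty$. If $\nu_n^{\uplus k_n}$ converges, so does $\nu_n^{\triangleright k_n}$. The converse is false for $B=\mathbb C^2$.*

Section 7 also shows that none of the three norm conditions in Theorem A (infinitesimality, convergence, tightness) can be replaced by its strong-operator version.

The scalar proofs use compactness and estimate sums of absolute values of transforms. Neither tool is available over a general C\*-algebra. We sum Schwarz–Pick inequalities as quadratic forms and take norms only afterwards.

## 2. Pick functions

Represent $D$ faithfully on a Hilbert space. For $A\ge0$, write $T\prec A$ if
$$|\langle T\xi,\eta\rangle|\le\langle A\xi,\xi\rangle^{1/2}\langle A\eta,\eta\rangle^{1/2}\quad\text{for all }\xi,\eta.$$
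Then $\|T\|\le\|A\|$. By the Cauchy–Schwarz inequality,
$$T_j\prec A_j\ \text{ for all }j\quad\Longrightarrow\quad\sum_jT_j\prec\sum_jA_j.\tag{2.1}$$
If $T\prec A$, both $\|T\xi\|^2$ and $\|T^*\xi\|^2$ are at most $\|A\|\langle A\xi,\xi\rangle$. Hence
$$TZT\prec\|Z\|\,\|A\|\,A\quad\text{for every }Z.\tag{2.2}$$

For $a,b\in\mathbb H$ of the same size, put
$$\Delta(a,b)=\|(\Im a)^{-1/2}(a-b)(\Im b)^{-1/2}\|.$$
Inequality (2.3) below is the noncommutative Schwarz–Pick inequality of [Be, BV]. We include its proof.

**Lemma 1.** *For a Pick function $h$ and $\Delta=\Delta(a,b)$,*
$$|\langle(h(a)-h(b))\xi,\eta\rangle|\le\Delta\,\langle\Im h(b)\xi,\xi\rangle^{1/2}\langle\Im h(a)\eta,\eta\rangle^{1/2}.\tag{2.3}$$
*Each of $\Im h(a)$, $\Im h(b)$ is at most $(1+\Delta)^2$ times the other, and*
$$h(a)-h(b)\prec(\Delta+\Delta^2)\,\Im h(x)\qquad\text{for }x=a\text{ and for }x=b.\tag{2.4}$$

*Proof.* For $s>0$ with $s\Delta<2$, the matrix $\begin{pmatrix}a&s(a-b)\\0&b\end{pmatrix}$ lies in $\mathbb H$. It equals $S^{-1}(a\oplus b)S$ with $S=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. Its image under $h$ is therefore $\begin{pmatrix}h(a)&s(h(a)-h(b))\\0&h(b)\end{pmatrix}$. Positivity of the imaginary part gives (2.3) as $s\uparrow2/\Delta$.

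Put $u=\langle\Im h(a)\xi,\xi\rangle$ and $v=\langle\Im h(b)\xi,\xi\rangle$. Then $|u-v|\le\Delta\sqrt{uv}$, so $\max(u,v)\le(1+\Delta)\sqrt{uv}$. This proves the comparison, and substitution in (2.3) gives (2.4). ∎

Consider the following balls, at all matrix sizes:
$$U_y=\{b:\|b-iy\|\le y/2\},\qquad V_y=\{b:\|b-iy\|\le y/4\}.$$
Lemma 1 has three consequences.

**(P1)** For $a,b,b_0\in\Omega_r$ of the same size,
$$\|h(a)\|\le C_r\|h(b_0)\|,\qquad h(a)-h(b)\prec C_r\|a-b\|\,\Im h(b_0).$$
Indeed, $\Delta(a,b)\le r\|a-b\|\le2r^2$ on $\Omega_r$.

**(P2)** If $s\ge y$, then $t_s(h)\le2t_y(h)$. Indeed, $\Delta(is,iy)=\sqrt{s/y}-\sqrt{y/s}$, so $1+\Delta+\Delta^2\le2s/y$.

**(P3)** On $U_y$, the function $h$ is bounded by $3y\,t_y(h)$ and is $6t_y(h)$-Lipschitz. The bound follows from (2.4), since $\Delta(b,iy)\le1$. The Lipschitz estimate then follows from (2.3), since $\Delta(a,b)\le2\|a-b\|/y$.

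To treat the three modes together, call a *test set*, respectively, a compact subset of one matrix level of $\mathbb H$, a subset of some $\Omega_r\cap M_m(B)$, or a subset of some $\Omega_r$. By (P1), convergence of Pick functions in the chosen mode is uniform convergence on test sets. Convergence *on $V_y$* refers to the test sets contained in $V_y$.

**Lemma 2.** *(a) Pick functions that converge on some $V_y$ converge on $\mathbb H$ to a Pick function.*

*(b) Laws $\mu_n$ converge if and only if $G_{\mu_n}$ converges to a function $G$ with $\|1-iyG(iy)\|\to0$. The limit law $\mu$ then has $G_\mu=G$.*

*Proof.* (a) By (P1), the functions $h_n$ are uniformly bounded on each $\Omega_r$. Let $K\subset\Omega_r$ be a test set, with $r$ so large that $iy\in\Omega_r$. For $b\in K$ put $b_\zeta=iy+\zeta(b-iy)$. We have $b_\zeta\in\Omega_{2r}$ on a fixed complex neighbourhood of $[0,1]$, and $b_\zeta\in V_y$ on a fixed small disc $|\zeta|\le\zeta_0$. The two-constants theorem gives
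$$\|(h_n-h_m)(b)\|\le C\sup_{|\zeta|\le\zeta_0}\|(h_n-h_m)(b_\zeta)\|^\gamma,$$
with $C,\gamma>0$ independent of $b,n,m$. The points $b_\zeta$ on the right form a test set in $V_y$. So $(h_n)$ is uniformly Cauchy on $K$. The defining properties of a Pick function pass to the locally bounded limit.

(b) We have $\|G_n\|\le r$ on $\Omega_r$ and $G_n-G_m=G_n(h_m-h_n)G_m$. Thus convergence of $h_n$ gives convergence of $G_n$. Conversely, $G(iy)$ is invertible for large $y$, so $h_n(iy)$ is bounded. By (P1), the $F_n$ are uniformly bounded on each $\Omega_r$, and we use $h_m-h_n=F_n(G_n-G_m)F_m$. The conditions at infinity correspond because
$$h(iy)/(iy)=(iyG(iy))^{-1}-1.\tag{2.5}$$
∎

## 3. The map $\mathbb B$ and convolution

Let $g$ be a $B$-valued Pick function with $t_y(g)\le1/12$. For $w\in V_y$, (P3) shows that the maps $x\mapsto w\pm g(x)$ are $\frac12$-contractions of the corresponding level of $U_y$. Denote their fixed points by $\alpha_g^\pm(w)$. They are $2$-Lipschitz in $w$, so $\alpha_g^\pm$ sends test sets to test sets. Also,
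$$\|\alpha_g^\pm(w)-w\|\le3y\,t_y(g).$$

If also $t_y(g_n)\le1/12$, then $\|\alpha_{g_n}^\pm(w)-\alpha_g^\pm(w)\|\le2\|(g_n-g)(\alpha_g^\pm(w))\|$. Together with (P3), this gives, for Pick functions $p_n$,
$$g_n\to g,\quad p_n\to p\quad\Longrightarrow\quad p_n\circ\alpha_{g_n}^\pm\to p\circ\alpha_g^\pm\ \text{ on }V_y.\tag{3.1}$$

**Proposition 3.** *For a tight $B$-valued Pick function $h$ and $b\in\mathbb H$, the equation $w=b+h(w)$ has a unique solution $W_h(b)\in\mathbb H$. Formula (1.2) defines an injective map $\mathbb B$ on pairs. A sequence $\pi_n$ converges if and only if $\mathbb B\pi_n$ converges, and then $\lim\mathbb B\pi_n=\mathbb B\lim\pi_n$.*

*Proof.* Let $w,w'$ be solutions. For some $\kappa<1$ we have $\Im h(w)=\Im w-\Im b\le\kappa\Im w$, and likewise for $w'$. Since $w-w'=h(w)-h(w')$, (2.3) gives $\Delta(w,w')\le\kappa\Delta(w,w')$. Hence $w=w'$.

Define Pick functions by $W_0=\mathrm{id}$ and $W_{N+1}=\mathrm{id}+h\circ W_N$. They satisfy $\Im W_N(b)\ge\Im b$. Whenever $t_y(h)\le1/12$, they converge uniformly on $V_y$ to $\alpha_h^+$. By Lemma 2 they converge everywhere, and the limit $W_h$ solves the equation.

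Let $(p,h)$ be the Pick functions of a pair, and put $(q,g)=(p,h)\circ W_h$. If $t_y(h)\le1/12$, then
$$(q,g)=(p,h)\circ\alpha_h^+\ \text{ on }V_y,\qquad t_y(q)\le3t_y(p),\quad t_y(g)\le3t_y(h).\tag{3.2}$$
So $q$ and $g$ are tight. Next, $W_h=\mathrm{id}+g$. Whenever $t_y(g)\le1/12$, we therefore have $W_h\circ\alpha_g^-=\mathrm{id}$ on $V_y$, and
$$(p,h)=(q,g)\circ\alpha_g^-\ \text{ on }V_y,\qquad t_y(p)\le3t_y(q),\quad t_y(h)\le3t_y(g).\tag{3.3}$$
This and the identity theorem give injectivity.

If $\pi_n\to\pi$, then (3.1), (3.2) and Lemma 2 give $\mathbb B\pi_n\to\mathbb B\pi$. Conversely, suppose $(q_n,g_n)\to(q,g)$ with $q,g$ tight. For each large $y$, (3.3) applies for all large $n$. By (3.1) and Lemma 2, $(p_n,h_n)$ converges. The inequalities in (3.3) pass to the limit and show that it is tight. ∎

To solve (1.1) for $k$ pairs, apply Proposition 3 over the algebra $B^k$ to the tight Pick function
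$$(w_1,\dots,w_k)\longmapsto\Big(\sum_{l\ne j}h_{\nu_l}(w_l)\Big)_{j=1}^k$$
and evaluate at $(b,\dots,b)$. This follows the fixed-point approach to subordination of [BMS]. The solution is unique, each $\omega_j-\mathrm{id}$ is a tight Pick function, and
$$F_\nu=\omega_j+h_{\nu_j}\circ\omega_j=F_{\nu_j}\circ\omega_j.\tag{3.4}$$
By (P3), formula (1.1) defines a pair. By Proposition 3 and (P1), for fixed $k$ this pair is sequentially continuous in the summands.

As in the scalar case [Wa], define $\Phi_\pi=(h_\mu,h_\nu)\circ\alpha^-_{h_\nu}$ on $V_y$ for large $y$.

**Proposition 4.** *The transform $\Phi_\pi$ determines $\pi$ and is additive under $\boxplus$. Hence $\boxplus$ is commutative and associative, and $\mathbb B(\pi\uplus\pi')=\mathbb B\pi\boxplus\mathbb B\pi'$. On bounded distributions, $\boxplus$ is the usual c-free convolution.*

*Proof.* The second coordinate of $\Phi_\pi$ is $\mathrm{id}-\alpha^-_{h_\nu}$. So $\Phi_\pi$ determines $h_\mu$ and $h_\nu$ on
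$$\alpha^-_{h_\nu}(V_y)=\{b\in U_y:F_\nu(b)\in V_y\}.$$
For large $y$ this set contains the ball $\|b-iy\|\le y/8$, and the identity theorem applies.

In (1.1), take $w\in V_y$ and $b=\alpha^-_{h_\nu}(w)$. By (P3), $\|\omega_j(b)-w\|=o(y)$ uniformly, so $\omega_j(b)\in U_y$ for large $y$. By (3.4), $\omega_j(b)=\alpha^-_{h_{\nu_j}}(w)$. Thus (1.1) gives additivity. The homomorphism property follows because (3.3) says $\Phi_{\mathbb B\pi}=(h_\mu,h_\nu)$.

For bounded distributions and small $\|b^{-1}\|$, the transforms defined by
$$R_\nu(G_\nu(b))=-h_\nu(b)G_\nu(b),\qquad{}^cR_{\mu,\nu}(G_\nu(b))=-h_\mu(b)G_\nu(b)$$
are additive under the usual c-free convolution [BPV, Section 2; PV]. Since $\Phi_\pi(w)=-\big({}^cR_{\mu,\nu}(w^{-1})w,\ R_\nu(w^{-1})w\big)$, the two convolutions agree. ∎

## 4. The limit theorem

### Proof of Theorem B

Write $h_j=h_{\nu_j}$ and $p_j=h_{\mu_j}$. With sums over $0\le j\le k$, put
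$$H=\sum h_j,\qquad P=\sum p_j,\qquad g=\sum h_j\circ\omega_j,\qquad q=\sum p_j\circ\omega_j.$$
Let $F=\mathrm{id}+g$ and $W=W_H$. We must estimate $F-W$ and $q-P\circ W$. The terms with $j=0$ are self-adjoint constants, so they cancel in all differences below.

*Step 1: locating the subordination functions.* For $s\ge y$ put
$$\beta(s)=\max_{j\ge1}\|\omega_j(is)-is\|/s.$$
This function is continuous and tends to $0$ at infinity. By (P2),
$$t_s(h_j)\le\tfrac1{18}\quad(j\ge1),\qquad\min\{t_s(H),t_s(g)\}\le\tfrac1{18}.$$

Suppose $\beta(s)\le1/2$. Then $\omega_j(is)\in U_s$, so $\Delta(\omega_j(is),is)\le1$. Summing (2.4) by (2.1) gives both
$$g(is)-H(is)\prec2\Im H(is)\qquad\text{and}\qquad g(is)-H(is)\prec2\Im g(is).$$
Hence
$$\max\{t_s(H),t_s(g)\}\le3\min\{t_s(H),t_s(g)\}\le\tfrac16.\tag{4.1}$$
By (3.4), $\omega_j(is)-is=g(is)-h_j(\omega_j(is))$. Now (P3) yields $\beta(s)\le\frac16+\frac3{18}=\frac13$.

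Thus $\beta$ takes no value in $(\frac13,\frac12]$, and continuity forces $\beta(y)\le\frac13$. By (4.1) at $s=y$ and the hypothesis, $t_y(H)$ and $t_y(g)$ are at most $1/12$. Consequently $F(iy)$, $W(iy)$ and all $\omega_j(iy)$ with $j\ge1$ belong to $U_y$.

*Step 2: comparison.* From now on, constants depend only on $r$ and $y$. Each of $F$, $W$, $\omega_j$ ($j\geq1$) is a Pick function whose imaginary part at $b$ is at least $\Im b$. By Step 1 and (P1), they map $\Omega_r$ into some $\Omega_R$ with $R=R(r,y)$. Also, $W$ is $C$-Lipschitz on $\Omega_{2r}$, and $\|H(i)\|\le C$.

Fix $b\in\Omega_r$. By (3.4) and (P1),
$$\|F(b)-\omega_j(b)\|=\|h_j(\omega_j(b))\|\le C\varepsilon\qquad(j\geq1).$$
By (P1) and (2.1),
$$e:=g(b)-H(F(b))=\sum_{j\ge1}\big[h_j(\omega_j(b))-h_j(F(b))\big]\prec C\varepsilon\,\Im H(i).$$
So $\|e\|\le C_1\varepsilon$, and
$$F(b)=(b+e)+H(F(b)).$$
If $C_1\varepsilon\le1/(2r)$, then $b+e\in\Omega_{2r}$, and uniqueness in Proposition 3 gives $F(b)=W(b+e)$. Hence $\|F(b)-W(b)\|\le C\varepsilon$. If $C_1\varepsilon>1/(2r)$, the same bound follows from $\|F(b)-W(b)\|\le2R$.

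We now have $\|\omega_j(b)-W(b)\|\le C\varepsilon$ for $j\ge1$. For any choice of points $b_j\in\Omega_R$ of the same size as $b$, (P1) and (2.1) give
$$q(b)-P(W(b))=\sum_{j\ge1}\big[p_j(\omega_j(b))-p_j(W(b))\big]\prec C\varepsilon\sum_{j\ge1}\Im p_j(b_j).$$
The choices $b_j=i$ and $b_j=\omega_j(i)$ give the two bounds in the minimum.

*Optimality.* Take $B=\mathbb C$, $c=0$ and $h_j(z)=-1/(kz)$, with $k\ge36$ and $y=6$. Then $\varepsilon=1/k$, and solving the quadratic equations gives
$$F(i)-W(i)=\frac{2i}{1+\sqrt{5-4/k}}-\frac{2i}{1+\sqrt5}.$$
This has exact order $1/k$. ∎

### Proof of Theorem A

Let $\pi_n^\uplus$ and $\pi_n^\boxplus$ be the two row convolutions, and suppose one of these sequences converges. Choose $y\geq1$ so that the second coordinate of its limit has $t_y<1/36$. Theorem B then applies for all large $n$, and the minimum in its second estimate stays bounded. So the Pick functions of $\pi_n^\boxplus$ and of $\mathbb B\pi_n^\uplus$ differ by $o(1)$, uniformly on each $\Omega_r$. Proposition 3 gives the equivalence and identifies the limits.

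(a) Write $h_n=h_{\nu_n}$. If the Boolean powers converge, $k_nh_n(i)$ is bounded. Suppose the c-free powers converge, and let $g_n$ be the Pick function of $\nu_n^{\boxplus k_n}$. By uniqueness, all the subordination functions equal $W_{(k_n-1)h_n}$, and
$$W_{(k_n-1)h_n}-\mathrm{id}=(1-1/k_n)g_n.$$
Choose $y$ with $t_y(g_n)\le1/12$ for large $n$. Then (3.3) gives $(k_n-1)t_y(h_n)\le1/4$. By (P1), $h_n(i)=O(1/k_n)$.

For any law, substituting $b=F-h$ in the definition of $\ell$ gives
$$\ell=h-hGh.\tag{4.2}$$
In either coordinate, convergence of $k_nh_n$ or of $k_n\ell_n$ implies $h_n(i)=O(1/k_n)$. In the second case this follows from $G_n(i)=-i+\ell_n(i)$. By (P1) and (4.2), $k_n(h_n-\ell_n)\to0$ uniformly on each $\Omega_r$. This proves (a).

(b) An infinitely divisible pair equals $\pi_n^{\boxplus n}$ for every $n$, so by (a) it is a limit of the stated kind. Every such limit lies in the range of $\mathbb B$. Finally, dividing both Pick functions of $\pi$ by $n$ gives a Boolean $n$-th root. By Proposition 4, its image under $\mathbb B$ is a c-free $n$-th root of $\mathbb B\pi$. Injectivity was proved in Proposition 3. ∎

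### A criterion that is linear in the centred laws

Let $(\nu_{nj})$ be a $B$-valued infinitesimal array. Write $h_{\nu_{nj}}(i)=-a_{nj}+iA_{nj}$ with $a_{nj},A_{nj}$ self-adjoint, and let $\varepsilon_n=\max_j\|h_{\nu_{nj}}(i)\|$. Put
$$\ell_{nj}(b)=b-bG_{\nu_{nj}}(b+a_{nj})b,$$
$$\Lambda_n=-c_n+\sum_j(\ell_{nj}-a_{nj}),\qquad H_n=-c_n+\sum_jh_{\nu_{nj}}.$$
If $\nu_{nj}$ is the law of $X_{nj}$, then $\ell_{nj}$ is the function $\ell$ of $X_{nj}-a_{nj}$.

**Proposition 5.** *For $\varepsilon_n\le1$ and $b\in\Omega_r$,*
$$\ell_{nj}(b)\prec C_rA_{nj},\qquad\Lambda_n(b)-H_n(b)\prec C_r\varepsilon_n\Im H_n(i).\tag{4.3}$$
*Consequently, $\delta_{c_n}\boxplus\nu_{n1}\boxplus\cdots\boxplus\nu_{nk_n}$ converges if and only if $\Lambda_n$ converges to a tight Pick function.*

*Proof.* Drop the indices $nj$. By (P1),
$$T:=F(b+a)-b=h(b+a)-h(i)+iA\prec C_rA.$$
As in (4.2), $\ell(b)=T-TG(b+a)T$. By (2.2), $TG(b+a)T\prec C_r\varepsilon_nA$. This proves the first estimate, and it also gives
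$$\ell(b)-a-h(b)=h(b+a)-h(b)-TG(b+a)T\prec C_r\varepsilon_nA.$$
Summing proves the second estimate. At $b=i$ that estimate implies
$$(1-C\varepsilon_n)\|\Im H_n(i)\|\le\|\Lambda_n(i)\|.$$
So if either $\Lambda_n$ or $H_n$ converges, their difference tends to zero uniformly on each $\Omega_r$. Apply Theorem A with equal coordinates. ∎

## 5. Unbounded operators and tuples

Let $\theta$ be a $D$-valued unital completely positive $B$-bimodule map, for example a conditional expectation $E$ onto $B$. For bounded self-adjoint $X$, put $\rho=(b-X)^{-1}$ and $G_X(b)=\theta(\rho)$. The Schwarz inequality gives
$$-\Im G_X(b)=\theta(\rho^*\,\Im b\,\rho)\ge G_X(b)^*\,\Im b\,G_X(b).$$
The middle term is positive and invertible, so $G_X(b)$ is invertible and $\Im (G_X(b)^{-1})\ge\Im b$. Since $iyG_X(iy)\to1$, the variable $X$ has a law. The functions $h$ of bounded Boolean independent variables add [BPV, Section 2].

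For unbounded operators, assume that $B\subset\mathcal M$ and $D$ are von Neumann algebras and that $\theta,E$ are normal maps on $\mathcal M$. Let $X$ be self-adjoint and affiliated with $\mathcal M$. Write $X^{[R]}=\max(-R,\min(X,R))$.

**Proposition 6.** *(a) We have $G_X=G_\mu$ for some law $\mu$ if and only if $\|\theta(1_{|X|>R})\|\to0$. In that case the laws of $X^{[R]}$ converge to $\mu$. An array of such operators is infinitesimal if and only if $\max_j\|\theta(1_{|X_{nj}|>\epsilon})\|\to0$ for all $\epsilon>0$.*

*(b) Suppose $X_1,\dots,X_k$ have laws and their truncations are free, c-free or Boolean independent. Suppose $\sum X_j$ is essentially self-adjoint on $\bigcap_j\operatorname{Dom}X_j$, as is automatic when $\mathcal M$ is finite. Then the law, or pair, of its closure is the corresponding convolution.*

*Proof.* (a) Put $m_y=\|\theta(X^2(X^2+y^2)^{-1})\|$. We have $1-iyG_X(iy)=\theta(X(X-iy)^{-1})$. Taking real parts and using the Schwarz inequality gives
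$$m_y\le\|1-iyG_X(iy)\|\le m_y^{1/2}.\tag{5.1}$$
The tail condition is equivalent to $m_y\to0$. Thus (2.5) and (5.1) prove its necessity. With $y=1$, they also prove the assertion on infinitesimality.

For sufficiency, let $X'=X^{[R]}$ and $b\in\Omega_r$. Then
$$(b-X)^{-1}-(b-X')^{-1}=\big[(b-X')^{-1}1_{|X|>R}\big]\big[(X-X')(b-X)^{-1}\big].$$
Both $(b-X')^{-1}X'$ and $X(b-X)^{-1}$ have norm at most $1+r^2$. So the two factors have norms at most $(1+r^2)/R$ and $1+r^2$. Hence $G_{X^{[R]}}\to G_X$ uniformly on $\Omega_r$, and Lemma 2(b) applies.

(b) Let $S$ be the closure and $S_R=\sum X_j^{[R]}$. We have $S_R\xi\to S\xi$ on a core for $S$, and
$$\big[(b-S_R)^{-1}-(b-S)^{-1}\big](b-S)\xi=(b-S_R)^{-1}(S_R-S)\xi.$$
So the resolvents converge strongly, and $G_{S_R}(b)\to G_S(b)$ ultraweakly. On the other hand, the law of $S_R$ is the convolution of the truncated laws. By (a) and continuity of convolution, it converges to the convolution of the original laws. ∎

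In particular, one moment $\theta(|X|^p)\in D$ with $p>0$ suffices for $X$ to have a law. If $D$ is finite-dimensional, every self-adjoint affiliated operator has one.

Williams [W2] showed that $G_X|_{\mathbb H}$ need not determine the joint distribution of an unbounded $X$ with $B$, and that resolvents from both half-planes do. We include both by doubling. For a tuple $X$, set
$$\widehat X=\operatorname{diag}(X^1,-X^1,\dots,X^d,-X^d),$$
regarded as a variable over $M_{2d}(B)$. This operation commutes with sums and preserves freeness and the tail conditions.

**Lemma 7.** *Tuples $X_n$ whose entries have laws converge in joint distribution if and only if the laws of $\widehat X_n$ converge pointwise.*

*Proof.* Put $\rho=(i-\widehat X_n)^{-1}$. For $\|u\|<1$, at any matrix level,
$$(i-u-\widehat X_n)^{-1}=\sum_{p\ge0}\rho(u\rho)^p.\tag{5.2}$$
Convergence of (1.3) therefore gives pointwise convergence on $V_1$ of the Pick functions $-G_{\widehat X_n}$. Lemma 2 and (5.1) give convergence of the laws.

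Conversely, take $u$ with small superdiagonal entries $u_1,\dots,u_p\in M_{2d}(B)$ and zeros elsewhere. The upper right corner of (5.2) is $\rho u_1\rho\cdots u_p\rho$. Choosing each $u_l$ to be a matrix unit times an element of $B$ gives convergence of (1.3) for $f_l(x)=(i\pm x)^{-1}$. These two functions generate a dense subalgebra of $C_0(\mathbb R)$. The tail condition follows from (5.1). ∎

Thus Theorem A and Proposition 5 characterize convergence in joint distribution for sums of free unbounded tuples.

## 6. Proof of Theorem C

We use one scalar result. For an infinitesimal array on $\mathbb R$ with an arbitrary extra factor $\delta_{c_n}$, weak convergence of the classical, free and Boolean convolutions are equivalent [Wa, Theorem 3.5].

Apply Proposition 5 to $\widehat X_{nj}$ over $B=M_{2d}(\mathbb C)$. Since $h_{-X}(i)=-\overline{h_X(i)}$ for scalar variables, the centring matrices have the form $\widehat{\mathbf a}_{nj}$ with $\mathbf a_{nj}\in\mathbb R^d$. Let $\lambda_{nj}^\circ$ be the translate of $\lambda_{nj}$ by $-\mathbf a_{nj}$, and put $\gamma_n=c_n+\sum_j\mathbf a_{nj}$. For bounded smooth $f$, define
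$$L_nf=\gamma_n\cdot\nabla f(0)+\sum_j\int(f-f(0))\,d\lambda_{nj}^\circ.$$
Applying $L_n$ entrywise, we have
$$\Lambda_n(b)=-b\,L_n\big[(b-\widehat x)^{-1}\big]\,b.\tag{6.1}$$
By Propositions 5 and 6 and Lemma 7, the free sums converge if and only if $\Lambda_n$ converges pointwise to a tight Pick function. Assume that either the classical convolutions or the free sums converge.

*Step 1: compactness.* By the scalar result, the Boolean convolutions of each marginal converge. So the diagonal matrices $H_n(iy)$ converge for every $y>0$, and their limit is $o(y)$. By (4.3), $\Lambda_n-H_n\to0$ on each $\Omega_r$, so the same holds for $\Lambda_n(iy)$. The diagonal entry of $\Lambda_n(iy)$ belonging to $x_k$ is
$$-y^2L_n\Big[\frac{x_k}{x_k^2+y^2}\Big]+iy\sum_j\int\frac{x_k^2}{x_k^2+y^2}\,d\lambda_{nj}^\circ.$$
Put
$$u_k=\frac{x_k}{1+x_k^2},\qquad v=\sum_k\frac{x_k^2}{1+x_k^2},\qquad \sigma_n=v\sum_j\lambda_{nj}^\circ.$$
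It follows that the numbers $L_nu_k$ are bounded and that the measures $\sigma_n$ are bounded and tight. Since $|u_ku_l|\le v$, the numbers $L_n(u_ku_l)$ are bounded too.

Every bounded smooth $f$ has an expansion
$$f=f(0)+\sum_k\partial_kf(0)u_k+\tfrac12\sum_{k,l}\partial_k\partial_lf(0)u_ku_l+v\tilde f,\tag{6.2}$$
where $\tilde f$ is bounded and continuous and $\tilde f(0)=0$. Hence each subsequence has a further subsequence along which, for all such $f$,
$$L_nf\to Lf=\beta\cdot\nabla f(0)+\tfrac12\sum_{k,l}\Gamma_{kl}\partial_k\partial_lf(0)+\int_{x\ne0}\tilde f\,d\sigma.$$
Here $\sigma$ is a finite measure. By the portmanteau theorem, the matrix $\Gamma^0=\Gamma-\int_{x\ne0}uu^{\mathsf T}v^{-1}d\sigma$ is positive semidefinite.

*Step 2: characteristic functions.* Let $\chi_s(x)=e^{is\cdot x}$ and $z_{nj}=\int(\chi_s-1)\,d\lambda_{nj}^\circ$. The diagonal entries of $\ell_{nj}(i)$ are
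$$\int\Big(\mp u_k+i\frac{x_k^2}{1+x_k^2}\Big)d\lambda_{nj}^\circ.$$
So (4.3) and (6.2) give $|z_{nj}|\le C_s\operatorname{Tr}A_{nj}$. Therefore
$$\sum_j|z_{nj}|^2\le C'_s\,\varepsilon_n\operatorname{Tr}\Im H_n(i)\to0.$$
The characteristic function of the classical convolution is thus
$$e^{is\cdot\gamma_n}\prod_j(1+z_{nj})=\exp\big(L_n\chi_s+o(1)\big).\tag{6.3}$$

*Step 3: uniqueness.* For a subsequential limit $L$,
$$L\chi_s=i\beta\cdot s-\tfrac12s\cdot\Gamma^0s+\int_{x\ne0}(\chi_s-1-is\cdot u)\,v^{-1}d\sigma.$$
This is continuous in $s$ and vanishes at $0$, so its exponential determines it. By uniqueness in the Lévy–Khintchine formula [Sa, Theorem 8.1], it determines $L$. If the classical convolutions converge, (6.3) shows that all subsequential limits $L$ agree.

If the free sums converge, (6.1) and the proof of Lemma 7 show that all subsequential limits agree on the unital algebra $\mathcal R$ generated by the functions $(i\pm x_k)^{-1}$. This algebra contains $u_k$ and $v$, and
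$$Lu_k=\beta_k,\qquad L(u_ku_l)=\Gamma_{kl},\qquad L(v^2f)=\int vf\,d\sigma\quad(f\in\mathcal R).$$
By the Stone–Weierstrass theorem, $\mathcal R\cap C_0(\mathbb R^d)$ is dense in $C_0(\mathbb R^d)$. So these values determine $L$.

In either case, $L_nf$ converges for every bounded smooth $f$. Then (6.3) and Lévy's continuity theorem give classical convergence. By (6.1), $\Lambda_n$ converges pointwise. Its limit is also the limit of $H_n$, so it is a Pick function, and it is tight by Step 1. This gives free convergence. ∎

## 7. Monotone convolution and sharpness

### Proof of Theorem D

Suppose $H_n=k_nh_{\nu_n}\to H$ with $H$ tight. Choose $y$ with $t_y(H)<1/12$. For large $n$, both $H_n$ and $H$ are bounded by $y/4$ and $\frac12$-Lipschitz on $U_y$.

For $b\in V_y$, the solution of $\dot w=H(w)$, $w(0)=b$, stays in $U_y$ up to time $1$. So do the first $k_n$ iterates of $F_{\nu_n}=\mathrm{id}+H_n/k_n$. The discrete Gronwall inequality gives
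$$\|F_{\nu_n}^{\circ k_n}(b)-w(1)\|\le e^{1/2}\Big(\sup_{0\le s\le1}\|(H_n-H)(w(s))\|+y/k_n\Big).$$
The trajectories starting in a test set form a test set. By Lemma 2, the Pick functions $F_{\nu_n}^{\circ k_n}-\mathrm{id}$ converge on $\mathbb H$. The limit has $t_y\le3t_y(H)$ for all large $y$, so it is tight.

For the counterexample, take $B=\mathbb C^2$, let $s_n$ alternate between $0$ and $1$, and put
$$h_{\nu_n}(b_1,b_2)=\tfrac1n\big(1,\ i+s_ne^{2\pi ib_1}\big).$$
This is a tight Pick function, because $\|e^{2\pi ib_1}\|\le1$ when $\Im b_1\ge0$. For $n\ge2$,
$$F_{\nu_n}^{\circ n}(b_1,b_2)=\Big(b_1+1,\ b_2+i+\frac{s_n}n\sum_{l=0}^{n-1}e^{2\pi i(b_1+l/n)}\Big)=(b_1+1,\ b_2+i).$$
So $\nu_n^{\triangleright n}$ is constant, while $nh_{\nu_n}$ does not converge. ∎

### The norm conditions in Theorem A

**Infinitesimality.** Let $B=L^\infty[0,1]$ and $X_{nj}=1_{[(j-1)/n,\,j/n)}\otimes Y$, where $Y$ is symmetric Bernoulli. These variables tend strongly to zero, uniformly in $j$. At each point of $[0,1]$ only one is nonzero. So both row convolutions equal the law with $F(b)=b-b^{-1}$. This $F$ is not injective, whereas every $W_h$ is. Hence the free limit is not in the range of $\mathbb B$.

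**Convergence.** Again let $B=L^\infty[0,1]$, and put $p_n=1_{[0,1/n]}$. Let $s_j$ be free standard semicircular variables, free from $B$, and let $\kappa_n$ alternate between $1$ and $2$. The variables
$$X_{nj}=\sqrt{\kappa_n}\,n^{-3/2}(p_ns_jp_n^\perp+p_n^\perp s_jp_n),\qquad1\le j\le n^4,$$
are free over $B$, identically distributed in each row, and infinitesimal. Their sum has support of trace at most $2/n$, so its transform $G(b)$ tends strongly to $b^{-1}$.

For small centred $X$ we have $h_X(i)=iE(X^2)+O(\|X\|^3)$. Here $n^4E(X_{n1}^2)=\kappa_n((n-1)p_n+p_n^\perp)$. So the Boolean convolution has
$$G(i)=-i(1+\kappa_n)^{-1}p_n^\perp+o(1),$$
which does not converge even in the weak operator topology.

**Tightness.** Let $B=\ell^\infty(\mathbb N)$ and $f_m(z)=m^2z/(m^2-z^2)$. Let $H_n$ have $m$-th coordinate $2f_m$ for $m<n$ and $3f_n$ for $m\ge n$. Define $\nu_n$ by $F_{\nu_n}=W_{H_n/n}$. Since $\|H_n(i)\|\le3$, (3.2) and (P1) give
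$$nh_{\nu_n}(i)=H_n(i)+O(1/n).$$
So the array is infinitesimal. Comparing rows $n$ and $n+1$ at coordinate $n$ shows that $G_{\nu_n^{\uplus n}}(i)$ does not converge in norm.

On the other hand, $F_{\nu_n^{\boxplus n}}=W_{H_n}$. As $m\to\infty$ we have $f_m(z)\to z$ locally uniformly, and $w=i+cw$ has no solution in $\mathbb C^+$ for $c=2,3$. Hence $|W_{cf_m}(i)|\to\infty$. By (P1), $W_{cf_m}(b)^{-1}\to0$ uniformly on each $\Omega_r$. So $G_{\nu_n^{\boxplus n}}$ converges uniformly on each $\Omega_r$ to $(1/W_{2f_m})_m$. This limit is the transform of an affiliated operator, but $iyG(iy)\to1$ only strongly.
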